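\documentclass[a4paper,10pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,amsmath,amssymb,amsthm}
\usepackage[center]{titlesec}
\titleformat{\section}[hang]{\normalfont\scshape\centering}{\thesection.}{1em}{}
\titleformat{\subsection}[hang]{\normalfont}{\thesubsection.}{1em}{}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thm2}{Theorem}
\newtheorem{defi}{Definition}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Bes}{\dot B^{-1}_{\infty,\infty}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\norm}[2]{\|#1\|_{#2}}
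\newcommand{\dd}{\,\textup{d}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\tr}{tr}

\title{\textsf{Magnetic reconnection at all times for generic solutions to the Magnetohydrodynamic equations in $\R^3$}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent
\textsc{Abstract.} We show that magnetic reconnection is the typical behaviour of the magnetohydrodynamic system in $\R^3$. Fix any positive viscosity and resistivity and any initial velocity in $H^r$, $r\geq3$. For every initial magnetic field outside a set that is both meagre and Haar null, the magnetic lines at any two distinct times of the life span are not topologically equivalent. In particular, there are global solutions with this property whose data are arbitrarily large in every critical space. The same results hold for the vortex lines of the Navier--Stokes equations. The proof compares the rotation numbers of the elliptic closed lines of the field at different times.

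\section{Introduction}
We consider the incompressible Magnetohydrodynamic system in the whole space,
\begin{equation}\label{eq:MHD}\tag{MHD}
\left\{\begin{aligned}
&\partial_tu+(u\cdot\nabla)u+\nabla p=\nu\Delta u+(b\cdot\nabla)b,\\
&\partial_tb+(u\cdot\nabla)b=\eta\Delta b+(b\cdot\nabla)u,\\
&\dive u=\dive b=0,\qquad (u,b)|_{t=0}=(u_0,b_0),
\end{aligned}\right.
\end{equation}
for a velocity $u$, a magnetic field $b$ and a pressure $p$. The viscosity $\nu>0$ and the resistivity $\eta>0$ are arbitrary constants. We write $H^r_\sigma$ for the divergence-free fields in $H^r(\R^3;\R^3)$, and $H^\infty_\sigma$ for the Fr\'echet space $\bigcap_rH^r_\sigma$. Data in $H^3_\sigma$ give rise to a unique strong solution on a maximal interval $[0,T^*)$, see \cite{DL72,ST83}.

\subsection{Global existence of solutions}
We measure the size of the data with the norm $\norm{f}{\Bes}=\sup_{t>0}t^{1/2}\norm{e^{t\Delta}f}{L^\infty}$. A field that is large in this norm is large in every translation invariant critical space. Luc\`a and Pe\~na \cite{LP25} obtained large global solutions when $\nu=\eta$ and $u_0-b_0$ is small; see also \cite{HHW14}. For arbitrary $\nu$ and $\eta$, Lin, Zhang and Zhou \cite{LZZ16}, following \cite{LLZ15}, obtained large global solutions from data close to Beltrami fields. We will use the following form of their result. It is not new, and we include a short proof for completeness.

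\begin{thm}[cf.\ \cite{LZZ16}, Theorem 1.1]\label{thm:global}
Let $\nu,\eta>0$ and $M_1,M_2\geq0$. There exist $f\in H^\infty_\sigma$ with $\norm{f}{\Bes}=1$ and $\delta>0$ such that $T^*=\infty$ for all $u_0,b_0\in H^3_\sigma$ satisfying
\[
\norm{u_0-M_1f}{H^1}+\norm{b_0-M_2f}{H^1}\leq\delta .
\]
\end{thm}

\subsection{Magnetic reconnection}
The \emph{lines} of a vector field are its maximal integral curves, regarded as sets. Those of $b(t)$ are the \emph{magnetic lines} at time $t$.

\begin{defi}
Two $C^1$ vector fields on open sets $\Omega,\Omega'\subset\R^3$ are \emph{topologically equivalent} if some homeomorphism $\Omega\to\Omega'$ maps each line of the first onto a line of the second. Orientations need not be preserved. A solution of \eqref{eq:MHD} shows \emph{magnetic reconnection} if $b(t_1)$ and $b(t_2)$ are not topologically equivalent for some $t_1\neq t_2$.
\end{defi}

When $\eta=0$ the lines of a regular solution move with the fluid \cite{Al42}, so they cannot reconnect. For $\eta>0$ the rigorous results known to us concern specially prepared data. They go back to the work of Enciso, Luc\`a and Peralta-Salas \cite{ELP17} on the vortex lines of the periodic Navier--Stokes equations. That paper treats reconnection along a prescribed finite sequence of times, and the instantaneous break-up of a resonant tube. Magnetic reconnection on the torus was then proved in \cite{CCL,Ci24}. In $\R^3$, Ciampa and Luc\`a \cite{CL24} proved vortex reconnection for small data.

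The closest result to ours is \cite[Theorem 2]{LP25}. Given $M,T>0$, and assuming $\nu=\eta$, it provides a global solution in $\R^3$ with data of size $\simeq M$ in $\Bes$ such that $b(0)$ has no zeros and $b(T)$ has a hyperbolic one. The case $\nu\neq\eta$ is left open there. That example has since been carried over to compressible fluids in \cite{CDP26}. Reconnection without resistivity, in a planar model with electron inertia, is proved in \cite{CH26}.

We prove that neither a relation between $\nu$ and $\eta$, nor special data, nor special times are needed. A subset of $H^r_\sigma$ is \emph{Haar null} if it lies in a Borel set all of whose translates are null for some Borel probability measure \cite{Chr72,HSY92}. We say that a property holds for \emph{generic} elements of $H^r_\sigma$ if the set where it fails is both meagre and Haar null. A closed line $\gamma$ of a divergence-free field is \emph{elliptic} if its linearized return map has non-real eigenvalues $e^{\pm2\pi i\alpha}$. We call $\tau(\gamma)=2\cos2\pi\alpha$ the \emph{trace} of $\gamma$.

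\begin{thm2}[\textbf{Generic reconnection at all times}]\label{thm:main}
Let $\nu,\eta>0$, $r\in\{3,4,\dots,\infty\}$ and $u_0\in H^r_\sigma$. For generic $b_0\in H^r_\sigma$, the solution of \eqref{eq:MHD} has the following properties.
\begin{enumerate}
\item[(i)] For all $0\leq t_1<t_2<T^*$, the fields $b(t_1)$ and $b(t_2)$ are not topologically equivalent.
\item[(ii)] For all such times, $b(t_2)$ has infinitely many elliptic lines. At most two of them have a neighbourhood on which $b(t_2)$ is topologically equivalent to a restriction of $b(t_1)$.
\item[(iii)] Let $I\subset[0,T^*)$ be an interval of positive length. For all data in some $H^3$-neighbourhood of $(u_0,b_0)$, the magnetic field takes uncountably many topological types during $I$.
\end{enumerate}
\end{thm2}

By (iii), reconnection within a prescribed time interval occurs for an open and dense subset of the data whose solution exists on that interval. Combining Theorems \ref{thm:global} and \ref{thm:main} we get large global examples.

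\begin{thm2}[\textbf{Large global solutions}]\label{thm:large}
Given $\nu,\eta>0$, $M_1,M_2\geq0$ and $\eps>0$, there exist $u_0,b_0\in H^\infty_\sigma$ with
\[
\norm{u_0}{\Bes}=M_1,\qquad \big|\norm{b_0}{\Bes}-M_2\big|<\eps,
\]
such that the solution of \eqref{eq:MHD} is global and the fields $b(t)$, $t\in[0,\infty)$, are pairwise not topologically equivalent.
\end{thm2}

Taking $M_1=M_2$ gives \cite[Theorem 2]{LP25} for all $\nu,\eta$, with one datum serving for every $T$. Taking $M_1=0$, the fluid starts at rest.

\begin{remark}
The word ``generic'' cannot be replaced by ``nonzero''. Let $u_0=0$ and $b_0=e^{-|x|^2}(-x_2,x_1,0)$. By symmetry $b=\Pi\,(-x_2,x_1,0)$, where, in cylindrical coordinates, $\partial_t\Pi+u\cdot\nabla\Pi=\eta(\Delta+2\varrho^{-1}\partial_\varrho)\Pi$; see \cite{Lei15}. The maximum principle gives $\Pi>0$. So at every time the magnetic lines are the points of the vertical axis and the horizontal circles centred on it.
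\end{remark}

Counting zeros cannot distinguish a continuum of times, so we use an invariant that varies continuously. The proof of Theorem \ref{thm:main} goes as follows.
\begin{itemize}
\item The trace of an elliptic line is a topological invariant. This is a theorem of Naishul' \cite{Nai83}; see also \cite{GP95,GLP96}.
\item A finite energy field is weak on most balls of a given radius. A small perturbation placed on such a ball creates elliptic lines that last for a prescribed time.
\item If $b(t_1)$ and $b(t_2)$ are equivalent, three traces at time $t_2$ must also occur at time $t_1$. These are three equations in the two unknowns $t_1,t_2$. Backward uniqueness shows that they are independent as functions of $(u_0,b_0)$, so generically they have no solution.
\item To keep $u_0$ fixed, we show that a rapid oscillation of $b_0$ acts at second order, through the Lorentz force, as a change of $u_0$.
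\end{itemize}
Transversality arguments based on the adjoint equation are classical for parabolic problems, see for instance \cite{BP97}. The transfer from high to low frequencies in the last step is the mechanism behind norm inflation \cite{BP08,DQS11}. Generic topological obstructions were used in \cite{EP25} for a different question, the relaxation of non-resistive fields.

We end with vortex reconnection. It is pointed out in \cite{LP25} that no example was known for large solutions of the Navier--Stokes equations in $\R^3$, that is, of \eqref{eq:MHD} with $b=0$. Our method applies to this problem too.

\begin{thm2}[\textbf{Vortex reconnection}]\label{thm:NS}
Let $\nu>0$ and $r\in\{4,5,\dots,\infty\}$. For generic $u_0\in H^r_\sigma$, the vorticity $\omega=\curl u$ of the Navier--Stokes solution has properties (i) and (ii) of Theorem \ref{thm:main}. For every $M,\eps>0$ there is such a datum $u_0\in H^\infty_\sigma$ with $T^*=\infty$ and $|\norm{u_0}{\Bes}-M|<\eps$.
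\end{thm2}

\begin{remark}
The elliptic lines that we construct may lie far from the origin, although (ii) applies to all elliptic lines, wherever they are. Their construction uses that the domain is unbounded, and we make no claim on the torus. Nor do we extend the global existence theorem of \cite{LP25} for $u_0$ close to $b_0$ to the case $\nu\neq\eta$; it is not needed here.
\end{remark}

\section{Notations and preliminaries}
\noindent\textbf{Notations.} We write $A\lesssim B$ if $A\leq CB$, where $C$ may depend on $\nu,\eta$ and on objects already fixed. The $L^2$ product is $\langle\cdot,\cdot\rangle$, the Leray projector is $\mathbb P$, and $C^\infty_{c,\sigma}(\Omega)$ is the space of divergence-free test fields supported in $\Omega$.

\subsection{Negligible sets}
Call a closed set $\cC\subset H^3_\sigma$ \emph{thin} if there is a Borel probability measure $\mu$ on $H^\infty_\sigma$ such that $\mu\{w: f+w\in\cC\}=0$ for every $f\in H^3_\sigma$. Call a set \emph{negligible} if countably many thin sets cover it.

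If $\cC$ is thin and $3\leq r\leq\infty$, then $\cC\cap H^r_\sigma$ is closed and Haar null in $H^r_\sigma$. It has empty interior, because countably many translates of any nonempty open set cover $H^r_\sigma$. Countable unions of Haar null sets are Haar null \cite{Chr72}. Hence \emph{a negligible set meets each $H^r_\sigma$ in a meagre and Haar null set}.

\begin{lem}\label{lem:thin}
A closed set $\cC\subset H^3_\sigma$ is thin in each of the following cases.
\begin{enumerate}
\item[(a)] There is a finite-dimensional space $V\subset H^\infty_\sigma$ such that $\{a\in V:f+a\in\cC\}$ is Lebesgue null for every $f\in H^3_\sigma$.
\item[(b)] There is $w\in H^\infty_\sigma$ such that, for all small $\eps>0$,
\[
K(\eps):=\sup_{f\in H^3_\sigma}\#\{k\in\Z^3: f+\eps w(\cdot-k)\in\cC\}<\infty .
\]
\end{enumerate}
\end{lem}
\begin{proof}
For (a) take a Gaussian measure on $V$. For (b) we argue as in \cite{Mat98}. Let $\eps_n=2^{-n}\eps_0$ with $\eps_0$ small. Let $k_n$ be independent random points, with $k_n$ uniformly distributed on a set of $n(K(\eps_n)+1)$ points of $\Z^3$. The series $\sum_{n\geq1}\eps_nw(\cdot-k_n)$ converges in $H^\infty_\sigma$; let $\mu$ be its law. Conditioning on all $k_j$ with $j\neq n$ shows that every translate of $\cC$ has measure at most $1/n$, for every $n$.
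\end{proof}

\subsection{The flow and its linearization}\label{sec:flow}
Put $U=(u,b)$ and $\cH^k=H^k_\sigma\times H^k_\sigma$, and denote the two components of $W\in\cH^k$ by $W_u,W_b$. The system reads $\partial_tU=AU+Q(U,U)$, where $A=\operatorname{diag}(\nu\Delta,\eta\Delta)$ and $Q$ is the symmetric bilinear map with
\[
Q(U,U)=\big(\mathbb P[(b\cdot\nabla)b-(u\cdot\nabla)u],\ (b\cdot\nabla)u-(u\cdot\nabla)b\big).
\]
All terms are in divergence form. So, for $0\leq k\leq3$ and $\phi\in\cH^1$,
\begin{equation}\label{eq:Q}
\norm{Q(U,W)}{H^{k-1}}\lesssim\norm{U\otimes W}{H^k}\lesssim\norm{U}{H^3}\norm{W}{H^k},\qquad
|\langle Q(U,W),\phi\rangle|\lesssim\int|U||W||\nabla\phi|.
\end{equation}

\begin{prop}\label{prop:flow}
For each $T$, the set of $U_0\in\cH^3$ with $T^*(U_0)>T$ is open, and on it the map $U_0\mapsto U\in C([0,T];\cH^3)$ is smooth. For each $m$, the map $(U_0,t)\mapsto U(t)\in\cH^m$ is smooth on $\{0<t<T^*(U_0)\}$. If $T^*<\infty$, then $\int_0^{T^*}\norm{U}{L^\infty}^2\dd t=\infty$.
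\end{prop}

These are standard facts on semilinear parabolic equations \cite[Chapter 3]{Hen81}. The first follows from the implicit function theorem applied to Duhamel's formula. The same argument with the weight $t^{1/2}$ gains one derivative at positive times and can be iterated; time derivatives are then read from the equation. The last fact follows from $\frac{\textup d}{\textup dt}\norm{U}{H^3}^2\lesssim\norm{U}{L^\infty}^2\norm{U}{H^3}^2$.

Given a solution $U$, set $L(t)=2Q(U(t),\cdot)$ and consider
\begin{equation}\label{eq:lin}
\partial_tW=AW+L(t)W+G .
\end{equation}
Let $S(t,s)$ be the propagator of this equation with $G=0$. Then $S(t,0)$ is the differential of $U_0\mapsto U(t)$. Let $T<T^*$. The heat kernel bound $\norm{e^{tA}}{H^{k-1}\to H^k}\lesssim t^{-1/2}$ on $(0,T]$, together with \eqref{eq:Q} and the singular Gr\"onwall lemma \cite[Lemma 7.1.1]{Hen81}, gives for $t\leq T$ and $0\leq k\leq3$
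\begin{equation}\label{eq:linest}
\norm{W(t)}{H^k}\lesssim\norm{W(0)}{H^k}+\int_0^t(t-s)^{-1/2}\norm{G(s)}{H^{k-1}}\dd s .
\end{equation}
The constant depends only on $T$, $\nu$, $\eta$ and $\sup_{[0,T]}\norm{U}{H^3}$. In the same way $S(t,s)$ gains one derivative for $s<t$. Since $U$ is smooth at positive times, iteration shows that $S(t,s):\cH^0\to\cH^m$ is bounded for every $m$.

\begin{lem}[Backward uniqueness]\label{lem:adj}
Let $0<t<T^*$ and let $\ell\neq0$ be a continuous linear functional on some $\cH^m$. There is $\phi\in C([0,t);\cH^3)$ such that
\[
\ell(S(t,s)W)=\langle\phi(s),W\rangle\quad(W\in\cH^0),\qquad\text{and}\qquad\phi(s)\neq0\quad\text{for all }s\in[0,t).
\]
\end{lem}
\begin{proof}
The formula defines $\phi(s)\in\cH^0$, and $\phi(s)=S(s',s)^*\phi(s')$ for $s<s'<t$. So $\phi$ solves $-\partial_s\phi=A\phi+L(s)^*\phi$. The term $L^*\phi$ is a projected product of $U$ and $\nabla\phi$. Hence $\norm{L^*\phi}{H^{k-1}}\lesssim\norm{\nabla\phi}{H^{k-1}}$ for $1\leq k\leq3$, and parabolic smoothing gives $\phi\in C([0,t);\cH^3)$. For $W\in\cH^m$ we have $\langle\phi(s),W\rangle\to\ell(W)$ as $s\uparrow t$. Thus $\phi(s')\neq0$ for all $s'$ close to $t$.

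We conclude with the argument of \cite{BT73}. Put $\psi(\sigma)=\phi(s'-\sigma)$, so that $\psi'=A\psi+E$ with $\norm{E}{L^2}^2\lesssim-\langle A\psi,\psi\rangle$. As long as $\psi\neq0$, the quotient $q=-\langle A\psi,\psi\rangle/\norm{\psi}{L^2}^2$ satisfies
\[
q'=-\frac{2\langle(A+q)\psi,(A+q)\psi+E\rangle}{\norm{\psi}{L^2}^2}\leq\frac{\norm{E}{L^2}^2}{2\norm{\psi}{L^2}^2}\lesssim q .
\]
So $q$ is bounded, and $(\log\norm{\psi}{L^2})'\geq-q-C\sqrt q$ is bounded below. Therefore $\psi$ does not vanish on $[0,s']$.
\end{proof}

\subsection{Elliptic lines}\label{sec:ell}
The return map near a closed line of a divergence-free $C^1$ field preserves orientation and the flux measure. Its differential $P$ at the fixed point has determinant one, so the line is elliptic exactly when $|\tr P|<2$. In that case $P-I$ is invertible. By the implicit function theorem the line has a locally unique elliptic continuation under divergence-free perturbations that are $C^1$-small near it. The continuation and its trace are continuous functions of the field in $C^1$, and the trace is a $C^2$ function of the field in $C^3$.

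Consider the triples $(X,p,\theta)$ where $X\in H^3_\sigma\subset C^1$ and $p$ lies on an elliptic line of $X$ of minimal period $\theta$. They form a separable metric space. By local uniqueness, all triples close to a given one belong to the continuation of its line. Lindel\"of's theorem therefore gives \emph{countably many} open sets $\cO_n\subset H^3_\sigma$, and continuations $\gamma_n(X)$ defined for $X\in\cO_n$, with the following properties. We write $\tau_n(X)=\tau(\gamma_n(X))$.
\begin{itemize}
\item[(E1)] Every elliptic line of every $X\in H^3_\sigma$ equals $\gamma_n(X)$ for some $n$.
\item[(E2)] $\gamma_n$ and $\tau_n$ are continuous on $\cO_n$, and $\tau_n$ is $C^2$ on $\cO_n\cap H^5_\sigma$ for the $H^5$ norm.
\item[(E3)] If $Y$ is small and vanishes near $\gamma_n(X)$, then $\tau_n(X+Y)=\tau_n(X)$.
\end{itemize}
The next lemma is a classical perturbation argument, cf.\ \cite{Rob70}.

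\begin{lem}\label{lem:move}
Let $X\in\cO_n\cap H^\infty_\sigma$ and let $\Omega$ be a neighbourhood of $\gamma_n(X)$. There is $Y\in C^\infty_{c,\sigma}(\Omega)$ with $D\tau_n(X)Y\neq0$.
\end{lem}
\begin{proof}
Choose a flow box in $\Omega$ with volume preserving coordinates $y$, in which $X=\partial_{y_3}$ and $\gamma_n(X)$ is the $y_3$-axis. Let $Y=g(y_3)(\partial_2\psi,-\partial_1\psi,0)$, where $g$ and $\psi(y_1,y_2)$ are test functions, $\int g=1$, and $\psi$ is a quadratic form near the origin. Near the origin the planar field $(\partial_2\psi,-\partial_1\psi)$ is given by a traceless matrix $C$, which we can choose freely. The curve $\gamma_n(X)$ is still a line of $X+aY$, with linearized return map $Pe^{aC}$. So $D\tau_n(X)Y=\tr(PC)$. This is nonzero for some $C$, because $P$ is not a multiple of the identity.
\end{proof}

We need Naishul's theorem in a form that assumes nothing about the image line, so we include a proof. The argument follows the ideas of \cite{GP95,GLP96}.

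\begin{prop}[Topological invariance of the trace]\label{prop:naishul}
Let $\Phi$ be a topological equivalence between divergence-free $C^1$ fields $X$ and $Y$ on open sets. If $\gamma$ is an elliptic line of $X$, then $\Phi(\gamma)$ is an elliptic line of $Y$ with the same trace.
\end{prop}
\begin{proof}
\emph{Step 1: the return maps are conjugate.} The line $\gamma'=\Phi(\gamma)$ is homeomorphic to a circle, so it is a closed line. A line meets a flow box in countably many segments. Hence a path that lies in one line and in one flow box stays in a single segment. It follows that, near $\gamma$ and $\gamma'$, the maps $\Phi$ and $\Phi^{-1}$ send short arcs of lines to short arcs of lines.

Take small normal discs $\Sigma$ at $p\in\gamma$ and $\Sigma'$ at $\Phi(p)$, with return maps $f$ and $g$. Let $h$ be $\Phi|_\Sigma$ followed by the projection onto $\Sigma'$ along $Y$. The same construction with $\Phi^{-1}$ inverts $h$, so $h$ is a germ of homeomorphism. For $x$ near $p$, the arc from $x$ to $f(x)$ is sent by $\Phi$ to a path in a line of $Y$, uniformly close to a fixed loop that goes once around $\gamma'$. Hence $hf=g^{\pm1}h$.

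Place both fixed points at $0\in\R^2$. Since $Dg(0)$ and its inverse have the same trace, we may assume $hf=gh$. After linear changes of coordinates, $h$ preserves orientation and $Df(0)$ is the rotation of angle $2\pi\alpha$, with $\alpha\notin\frac12\Z$.

\emph{Step 2: long orbit segments.} Let $D=\{|x|\leq2\rho\}$ be so small that $|f^{\pm1}(x)|\leq2|x|$ on $D$. We claim that $D$ contains arbitrarily long orbit segments of $f$ whose endpoints lie in a fixed compact subset of $D\setminus\{0\}$.

Suppose first that there are points $x_j\to0$ whose forward and backward orbits both leave $\{|x|\leq\rho\}$. The first exit points lie in $\{\rho\leq|x|\leq2\rho\}$ and the exit times tend to infinity, which proves the claim. Otherwise, for $f$ or for $f^{-1}$, the set of points whose forward orbit stays in $\{|x|\leq\rho\}$ has positive measure. This set is mapped into itself and the flux measure is preserved. Poincar\'e's theorem gives a recurrent point $x\neq0$ in it, and the claim follows again.

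\emph{Step 3: comparison of the windings.} Lift $f$ and $h$ to the universal cover of a punctured neighbourhood of $0$, with angle $\vartheta\in\R$ measured in turns, and put $\tilde g=\tilde h\tilde f\tilde h^{-1}$. Near the puncture, for a suitable choice of $\tilde f$,
\[
\vartheta\circ\tilde f=\vartheta+\alpha+o(1),\qquad\vartheta\circ\tilde g=\Theta(\vartheta)+o(1),
\]
where $\Theta$ is a lift of the circle map $v\mapsto Dg(0)v/|Dg(0)v|$. Let $\beta$ be the translation number of $\Theta$, so that $|\Theta^m(\vartheta)-\vartheta-m\beta|\leq1$ for all $m$.

Fix $m$. Take $D$ so small that $|\vartheta\circ\tilde f-\vartheta-\alpha|\leq1/m$ over $D$ and $|\vartheta\circ\tilde g^m-\vartheta-m\beta|\leq2$ over $h(D)$. A segment of length $n$ from Step 2 has total winding within $n/m$ of $n\alpha$. Its image under $h$ has total winding within $2n/m+O(m)$ of $n\beta$. The two windings differ by a bounded amount, since $\vartheta\circ\tilde h-\vartheta$ descends to a continuous function on $D\setminus\{0\}$. Letting $n\to\infty$ and then $m\to\infty$ gives $\beta=\alpha$.

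A real eigenvector of $Dg(0)$ would force $\beta\in\frac12\Z$. So $Dg(0)$ is conjugate to a rotation, and its trace is $2\cos2\pi\beta=2\cos2\pi\alpha$.
\end{proof}

\section{Global existence result}
\begin{proof}[Proof of Theorem \ref{thm:global}]
Fix a nonnegative $\zeta\in C_c^\infty((-1,1))$ with integral one. For $0<\eps<1/2$ and $n=\xi/|\xi|$, define
\[
\widehat{f_\eps}(\xi)=\eps^{-1}\zeta\Big(\frac{|\xi|-1}{\eps}\Big)\big(e_3-(n\cdot e_3)n+i\,n\times e_3\big).
\]
The field $f_\eps$ is real, belongs to $H^\infty_\sigma$, and satisfies $\curl f_\eps=\sqrt{-\Delta}f_\eps$. Uniformly in $\eps$ we have $\norm{\widehat{f_\eps}}{L^1}\lesssim1$ and $e_3\cdot(e^\Delta f_\eps)(0)\gtrsim1$. Hence $\norm{f_\eps}{\Bes}$ is bounded above and below. Since $\norm{f_\eps}{L^2}\lesssim\eps^{-1/2}$, the normalized field $f=f_\eps/\norm{f_\eps}{\Bes}$ satisfies
\[
\norm{f}{W^{1,\infty}}\lesssim1,\qquad\norm{\curl f-f}{H^1}+\norm{\Delta f+f}{H^1}\lesssim\eps^{1/2}.
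\]
Let $\bar U=(M_1e^{-\nu t}f,M_2e^{-\eta t}f)$ and $\kappa=\min(\nu,\eta)$. The second component of $Q(\bar U,\bar U)$ vanishes, and the first is a multiple of $\mathbb P(f\cdot\nabla)f=\mathbb P[(\curl f-f)\times f]$. So the error $E=\partial_t\bar U-A\bar U-Q(\bar U,\bar U)$ obeys $\norm{E(t)}{H^1}\lesssim\eps^{1/2}e^{-\kappa t}$.

The difference $Z=U-\bar U$ solves $\partial_tZ=AZ+2Q(\bar U,Z)+Q(Z,Z)-E$. Using $\norm{Z}{L^\infty}\lesssim\norm{\nabla Z}{H^1}$ we get
\[
\frac12\frac{\textup d}{\textup dt}\norm{Z}{H^1}^2+\kappa\norm{\nabla Z}{H^1}^2\leq C\big(e^{-\kappa t}+\norm{\nabla Z}{H^1}\big)\norm{Z}{H^1}\norm{\nabla Z}{H^1}+C\eps^{1/2}e^{-\kappa t}\norm{Z}{H^1},
\]
with $C$ independent of $\eps$. As long as $C\norm{Z}{H^1}\leq\kappa/4$, this gives
\[
\frac{\textup d}{\textup dt}\norm{Z}{H^1}^2+\kappa\norm{\nabla Z}{H^1}^2\lesssim e^{-\kappa t}\big(\norm{Z}{H^1}^2+\eps\big).
\]
By Gr\"onwall's lemma, $\norm{Z(t)}{H^1}^2+\int_0^t\norm{\nabla Z}{H^1}^2\lesssim\delta^2+\eps$. For small $\eps$ and $\delta$, a continuity argument extends this bound to $[0,T^*)$. Then $U\in L^2((0,T^*);L^\infty)$, and Proposition \ref{prop:flow} gives $T^*=\infty$.
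\end{proof}

\section{Magnetic reconnection for generic data}
Until Section \ref{sec:NS} the initial velocity $u_0\in H^3_\sigma$ is fixed, and solutions are parametrized by $b_0\in H^3_\sigma$.

\subsection{Construction of elliptic lines}
\begin{prop}\label{prop:exist}
For $b_0$ outside a negligible set, $b(t)$ has infinitely many elliptic lines at every time $t\in[0,T^*)$.
\end{prop}
\begin{proof}
Fix an integer $m\geq1$ and a rational $T>0$. It suffices to show that the set of $b_0$ such that $T^*>T$, and $b(t)$ has fewer than $m$ elliptic lines for some $t\in[0,T]$, is negligible.

\emph{Step 1: a model field.} In cylindrical coordinates $(\varrho,\theta,z)$, let
\[
X=\chi\,\varrho\,e_\theta+\varrho^{-1}(\partial_\varrho\psi\,e_z-\partial_z\psi\,e_\varrho).
\]
Here $\chi$ and $\psi$ are test functions of $(\varrho,z)$ supported in $\{\varrho>0\}$, with $\chi=1$ and $\psi=((\varrho-1)^2+z^2)/8$ near $(1,0)$. Then $X\in C^\infty_{c,\sigma}(\R^3)$. The unit circle is a closed line of period $2\pi$, and its linearized return map is a rotation of angle $\pi/2$.

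Let $w_0$ be a sum of $m$ translates of $X$ with disjoint supports, and put $w=w_0(\cdot/\lambda)$. We have $e^{\eta t\Delta}w=(e^{\eta t\lambda^{-2}\Delta}w_0)(\cdot/\lambda)$, and elliptic lines persist under $C^1$-small perturbations. So we can fix a large $\lambda$, a ball $B\subset\R^3$ and $\delta>0$ such that every divergence-free $C^1$ field $Y$ with
\begin{equation}\label{eq:model}
\norm{Y-e^{\eta t\Delta}w}{C^1(B)}\leq3\delta\quad\text{for some }t\in[0,T]
\end{equation}
has at least $m$ elliptic lines.

\emph{Step 2: reduction to counting.} By Proposition \ref{prop:flow}, the open set $\{b_0:T^*>T\}$ is covered by countably many closed balls $\mathcal B$ with the following property: on the doubled ball $2\mathcal B$, the map $b_0\mapsto U\in C([0,T];\cH^3)$ is defined and bounded, together with its first two derivatives. Let $\cC$ be the set of $b_0\in\mathcal B$ such that $b(t)$ has fewer than $m$ elliptic lines for some $t\in[0,T]$. It is closed, by persistence and the compactness of $[0,T]$. We check condition (b) of Lemma \ref{lem:thin}.

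Write $w_k=w(\cdot-k)$. If $\eps$ is small and $f+\eps w_k\in\mathcal B$, then $f\in2\mathcal B$. Let $U=(u,b)$ be the solution with $b_0=f$, and let $b^k$ be the magnetic field of the solution with $b_0=f+\eps w_k$. Taylor's formula gives, in $C([0,T];H^3)$ and uniformly in $f$ and $k$,
\begin{equation}\label{eq:taylor}
\eps^{-1}b^k(t)-e^{\eta t\Delta}w_k=(R_k)_b(t)+\eps^{-1}b(t)+O(\eps).
\end{equation}
Here $R_k$ solves \eqref{eq:lin} with zero datum and source $G_k=L(t)(0,e^{\eta t\Delta}w_k)$. We take $\eps$ so small that the last term has $C^1$ norm at most $\delta$.

\emph{Step 3: the other two terms are small for most $k$.} Sobolev's inequality on unit cubes gives $\sum_k|g(x-k)|^2\lesssim\norm{g}{H^2}^2$ for every $x$ and $g$. By \eqref{eq:Q} and the Leibniz rule,
\[
\sum_k\norm{G_k(t)}{H^2}^2\lesssim\norm{U(t)}{H^3}^2\norm{w}{H^5}^2\lesssim1 .
\]
Since $s^{-1/2}\in L^{4/3}(0,T)$, estimate \eqref{eq:linest} and H\"older's inequality yield
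\[
\sum_k\sup_{[0,T]}\norm{R_k}{H^3}^4\lesssim\int_0^T\sum_k\norm{G_k}{H^2}^4\dd t\lesssim1 .
\]
So $\sup_{[0,T]}\norm{R_k}{C^1}\leq\delta$, except for a number of $k$ that is bounded independently of $f$.

Next, $b$ is bounded in $H^3$ and $\partial_tb$ is bounded in $H^1$. By interpolation,
\[
\norm{b(t)-b(s)}{C^1}\lesssim\norm{b(t)-b(s)}{H^{11/4}}\lesssim|t-s|^{1/8}.
\]
Also $\sum_k\norm{b(t)}{C^1(B+k)}^2\lesssim\norm{b(t)}{H^3}^2\lesssim1$ for each $t$. Apply this bound on a fine finite grid of times. It follows that $\sup_{[0,T]}\norm{b}{C^1(B+k)}\leq\eps\delta$, except for a number of $k$ that is bounded in terms of $\eps$, independently of $f$.

For all remaining $k$, \eqref{eq:taylor} shows that $\eps^{-1}b^k(t,\cdot+k)$ satisfies \eqref{eq:model} at every $t\in[0,T]$. Hence $f+\eps w_k\notin\cC$, and $\cC$ is thin.
\end{proof}

\subsection{Comparison of the traces at two times}
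\begin{prop}\label{prop:trans}
For $b_0$ outside a negligible set, the following holds for all $0\leq t_1<t_2<T^*$: at most two elliptic lines of $b(t_2)$ have the same trace as some elliptic line of $b(t_1)$.
\end{prop}

Fix indices $n_i,n_i'$, $i=1,2,3$. As $b_0$ is only in $H^3$, we separate two cases. In \emph{Case A}, $t_1>0$ and the time parameter is $\bt=(t_1,t_2)$. In \emph{Case B}, $t_1=0$ and $\bt=t_2$. Let $\mathcal U$ be the open set of pairs $(b_0,\bt)$ such that $t_1<t_2<T^*$, $b(t_1)\in\bigcap_i\cO_{n_i}$, $b(t_2)\in\bigcap_i\cO_{n_i'}$, and the three lines $\gamma_{n_i'}(b(t_2))$ are distinct. Define $F:\mathcal U\to\R^3$ by
\[
F_i(b_0,\bt)=\tau_{n_i'}(b(t_2))-\tau_{n_i}(b(t_1)).
\]
By (E1), it is enough to show that the set of $b_0$ for which $F(b_0,\cdot)$ has a zero is negligible.

Put $\tilde F=F$ in Case A and $\tilde F_i=\tau_{n_i'}(b(t_2))$ in Case B. By (E2) and Proposition \ref{prop:flow}, $F$ is continuous and $\tilde F$ is of class $C^2$.

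\begin{lem}\label{lem:key}
Let $(b_0,\bt)\in\mathcal U$, $c\in\mathbb S^2$ and $\Gamma=\bigcup_i\gamma_{n_i}(b(t_1))$. There is a finite-dimensional space $V\subset C^\infty_{c,\sigma}(\R^3\setminus\Gamma)$ such that, at $(b_0,\bt)$,
\begin{equation}\label{eq:alt}
D_{b_0}(c\cdot\tilde F)|_V\neq0\qquad\text{or}\qquad\operatorname{rank}D^2_{b_0}(c\cdot\tilde F)|_{V\times V}\geq5 .
\end{equation}
\end{lem}
\begin{proof}
Keep $\bt$ fixed and regard $\Psi=c\cdot\tilde F$ as a function of the whole datum $U_0=(u_0,b_0)$. We will use twice the following fact:
\begin{equation}\label{eq:test}
\text{a nonzero }v\in H^3_\sigma\text{ is not orthogonal to }C^\infty_{c,\sigma}(\R^3\setminus\Gamma).
\end{equation}
Indeed, $\curl v$ is continuous and not identically zero, so it is nonzero at some point outside $\Gamma$. Hence $\langle v,\curl a\rangle\neq0$ for some $a\in C_c^\infty(\R^3\setminus\Gamma)$.

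\emph{Step 1: the full differential does not vanish.} On $\cH^5$ consider the functional
\[
\ell_2(W)=\sum_ic_iD\tau_{n_i'}(b(t_2))W_b .
\]
The three lines are disjoint, so $\ell_2\neq0$ by Lemma \ref{lem:move} and (E3). Let $\phi_2$ be given by Lemma \ref{lem:adj} for $\ell_2$ at time $t_2$. In Case B we set $\phi=\phi_2$ and $t_*=t_2$. In Case A we have $D\Psi(U_0)=\ell\circ S(t_1,0)$, where
\[
\ell(W)=\langle\phi_2(t_1),W\rangle-\sum_ic_iD\tau_{n_i}(b(t_1))W_b .
\]
By (E3), the sum vanishes on test fields supported outside $\Gamma$. The first term does not, by \eqref{eq:test}, since $\phi_2(t_1)\neq0$. Thus $\ell\neq0$. We set $t_*=t_1$ and let $\phi$ be given by Lemma \ref{lem:adj} for $\ell$ at time $t_1$.

In both cases $\phi\in C([0,t_*);\cH^3)$ and
\[
D\Psi(U_0)=\langle\phi(0),\cdot\rangle,\qquad\phi(0)\neq0 .
\]
If $\phi_b(0)\neq0$, then \eqref{eq:test} gives the first alternative in \eqref{eq:alt}. From now on we assume $\phi_u(0)\neq0$.

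\emph{Step 2: the second differential.} Let $t_0=t_*/2$. By Proposition \ref{prop:flow} we can write $\Psi(U_0)=h(U(t_0))$, where $h$ is $C^2$ on an open subset of $\cH^3$ and $Dh(U(t_0))=\langle\phi(t_0),\cdot\rangle$. Let $W(t)=S(t,0)W_0$ and $W'(t)=S(t,0)W_0'$. The second variation of $U$ solves \eqref{eq:lin} with zero datum and source $2Q(W,W')$. Therefore
\begin{equation}\label{eq:hess}
D^2\Psi(U_0)(W_0,W_0')=D^2h(U(t_0))\big(W(t_0),W'(t_0)\big)+2\int_0^{t_0}\langle\phi,Q(W,W')\rangle\dd t .
\end{equation}
The gradient $\nabla\phi$ belongs to $C([0,t_0];L^\infty)$. By \eqref{eq:Q}, the integral is a bounded bilinear form of $W,W'\in L^2((0,t_0)\times\R^3)$. Denoting by $\mathbb D$ the symmetric gradient, an integration by parts gives
\begin{equation}\label{eq:maxwell}
2\big\langle\phi,Q\big((0,\beta),(0,\beta')\big)\big\rangle=-2\int\beta\cdot(\mathbb D\phi_u)\beta'\dd x .
\end{equation}

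\emph{Step 3: oscillating magnetic perturbations.} We have $2\norm{\mathbb D\phi_u(0)}{L^2}^2=\norm{\nabla\phi_u(0)}{L^2}^2>0$. So the continuous symmetric matrix $\mathbb D\phi_u(0)$ is nonzero at some point outside $\Gamma$. After a rotation of the axes, we can pick $\chi\in C_c^\infty(\R^3\setminus\Gamma)$ with
\[
\Lambda:=\int\chi^2\,e_2\cdot\mathbb D\phi_u(0)e_2\dd x\neq0 .
\]
Define
\[
w_N=-\curl\big(\chi\sin(Nx_1)e_3\big)=N\chi\cos(Nx_1)e_2+\sin(Nx_1)(-\partial_2\chi,\partial_1\chi,0).
\]
Then $\norm{w_N}{L^2}+\norm{(\Delta+N^2)w_N}{H^{-1}}\lesssim N$. Put
\[
W_N=S(t,0)(0,w_N),\qquad\bar W_N=e^{-\eta N^2t}(0,w_N).
\]
The difference $W_N-\bar W_N$ solves \eqref{eq:lin} with zero datum and source $G=(A+\eta N^2+L)\bar W_N$, and
\[
\norm{G(t)}{H^{-1}}\lesssim Ne^{-\eta N^2t}\lesssim N^{-1/2}t^{-3/4}.
\]
By \eqref{eq:linest}, $\norm{W_N(t)-\bar W_N(t)}{L^2}\lesssim N^{-1/2}t^{-1/4}$. This has two consequences as $N\to\infty$. First, $W_N-\bar W_N\to0$ in $L^2((0,t_0)\times\R^3)$, a space in which $\bar W_N$ is bounded. Second, $W_N(t_0/2)\to0$ in $\cH^0$, so that $W_N(t_0)\to0$ in $\cH^3$ by smoothing.

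For $1\leq i,j\leq5$, formulas \eqref{eq:hess} and \eqref{eq:maxwell} now give
\[
D^2\Psi(U_0)\big((0,w_{iN}),(0,w_{jN})\big)=-2\int_0^{t_0}e^{-\eta(i^2+j^2)N^2t}\int w_{iN}\cdot\mathbb D\phi_u(t)\,w_{jN}\dd x\dd t+o(1).
\]
The time integral concentrates at $t=0$, and $\cos(iNx_1)\cos(jNx_1)$ converges weakly to $\frac12\delta_{ij}$. So the right-hand side tends to $-\Lambda\delta_{ij}/(2\eta)$. For large $N$, the second alternative in \eqref{eq:alt} holds with $V=\operatorname{span}\{w_N,w_{2N},\dots,w_{5N}\}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:trans}]
Fix a point of $\mathcal U$. For a given $V$, condition \eqref{eq:alt} is open in $(b_0,\bt,c)$, and it is preserved when $V$ is enlarged. By compactness of $\mathbb S^2$, there are one space $V$ and an open neighbourhood $\mathcal U'$ of our point such that \eqref{eq:alt} holds on $\mathcal U'\times\mathbb S^2$. In Case B we shrink $\mathcal U'$ so that the lines $\gamma_{n_i}(b_0)$ avoid the supports of the elements of $V$. Then, by (E3), $F-\tilde F$ is independent of $\bt$ and locally constant in the directions of $V$.

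Let $d=\dim V$ and $f\in H^3_\sigma$. In both cases the map $(a,\bt)\mapsto F(f+a,\bt)$ is $C^2$ on the open set of those $(a,\bt)$, $a\in V$, with $(f+a,\bt)\in\mathcal U'$, and it satisfies \eqref{eq:alt} there. Its zeros are of two kinds.
\begin{itemize}
\item Near a zero where $D_aF$ has rank $3$, the zero set is a $C^1$ manifold of dimension at most $d+2-3$.
\item At any other zero there is $c\in\mathbb S^2$ with $D_a(c\cdot F)=0$. By \eqref{eq:alt}, the $C^1$ map $(a,\bt,c)\mapsto D_a(c\cdot F)\in V^*$ has rank at least $5$ at that point. Its zero set is therefore locally contained in a $C^1$ manifold of dimension at most $d+4-5$.
\end{itemize}
So the projection to $V$ of the zeros of $F$ is covered by countably many $C^1$ images of manifolds of dimension less than $d$. It is Lebesgue null.

Now choose a neighbourhood $\mathcal K\times J\subset\mathcal U'$ of our point, with $\mathcal K$ a closed ball and $J$ compact. The set
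\[
\{b_0\in\mathcal K:F(b_0,\bt)=0\text{ for some }\bt\in J\}
\]
is closed, and it is thin by Lemma \ref{lem:thin}(a). Countably many such neighbourhoods cover $\mathcal U$. Since there are two cases and countably many choices of indices, the proof is complete.
\end{proof}

\subsection{Proof of the reconnection}
\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $b_0\in H^r_\sigma$ lie outside the negligible sets of Propositions \ref{prop:exist} and \ref{prop:trans}. This is a generic condition. Let $0\leq t_1<t_2<T^*$. The field $b(t_2)$ has infinitely many elliptic lines. Suppose that, on a neighbourhood of one of them, $b(t_2)$ is equivalent to a restriction of $b(t_1)$. By Proposition \ref{prop:naishul}, $b(t_1)$ then has an elliptic line with the same trace. This can happen for at most two lines, which proves (ii). Statement (i) follows from (ii).

For (iii), take $t_2$ in the interior of $I$ and three distinct elliptic lines $\gamma_{n_i}(b(t_2))$. Choose $t_1<t_2$ in $I$ so close to $t_2$ that $b(t)\in\bigcap_i\cO_{n_i}$ for $t\in[t_1,t_2]$. By Proposition \ref{prop:trans}, one of the three indices, say $n$, satisfies $\tau_n(b(t_1))\neq\tau_n(b(t_2))$. This inequality, and the inclusion $b([t_1,t_2])\subset\cO_n$, persist for all data close to $(u_0,b_0)$ in $\cH^3$. For such data, $\tau_n(b(t))$ takes uncountably many values during $I$. By (E1) and Proposition \ref{prop:naishul}, one topological type accounts for only countably many traces. Hence uncountably many types occur.
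\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:large}]
Let $f$ and $\delta$ be as in Theorem \ref{thm:global}. Apply Theorem \ref{thm:main} with $r=\infty$ and $u_0=M_1f$. By Baire's theorem the generic fields are dense in $H^\infty_\sigma$, so we can choose one, $b_0$, arbitrarily close to $M_2f$ in $H^1$. The solution is then global, and the bound on $\norm{b_0}{\Bes}$ follows from the embedding $H^1\subset\Bes$.
\end{proof}

\subsection{Vortex reconnection}\label{sec:NS}
\begin{proof}[Proof of Theorem \ref{thm:NS}]
We repeat the argument with $U=u$. The parameter is now $u_0\in H^4_\sigma$, and $\omega(t)\in H^3_\sigma$ takes the place of $b(t)$. Negligible sets are defined in $H^4_\sigma$, and Section \ref{sec:flow} holds with the index $3$ raised to $4$. Section \ref{sec:ell} is unchanged. Every $Y\in C^\infty_{c,\sigma}(\R^3)$ is the curl of $\curl^{-1}Y:=(-\Delta)^{-1}\curl Y$. This field belongs to $H^\infty_\sigma$, because $|\xi|^{-1}$ is locally square integrable.

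In Proposition \ref{prop:exist}, construct $w$ with $\nu$ in place of $\eta$, and perturb $u_0$ by $\eps\curl^{-1}w_k$. The bounds on $G_k$ and $R_k$ hold with one more derivative, since they use only that the perturbation lies in $H^\infty_\sigma$. Taking the curl of Taylor's formula gives \eqref{eq:taylor} for the vorticity. As $\omega$ is bounded in $H^3$ and $\partial_t\omega$ in $H^1$, the rest of that proof applies as written.

In Lemma \ref{lem:key}, the functionals are $W\mapsto D\tau_n(\omega(t))\curl W$ on $H^6_\sigma$. Testing with $\curl^{-1}Y$, where $Y$ comes from Lemma \ref{lem:move}, shows that $\ell_2\neq0$. A test field supported outside $\Gamma$ has its curl supported outside $\Gamma$, so Step 1 again gives $\phi(0)\neq0$. The whole datum may now be varied, so \eqref{eq:test} always yields the first alternative in \eqref{eq:alt}. Proposition \ref{prop:trans}, and with it (i) and (ii), follow as before.

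Finally, Theorem \ref{thm:global} with $M_1=M$, $M_2=0$ and $b_0=0$ shows that all smooth data $H^1$-close to $Mf$ are global. We choose a generic one among them, as in the proof of Theorem \ref{thm:large}.
\end{proof}

\end{document}
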